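\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\dima}{dim_A}
\DeclareMathOperator{\dimq}{dim_{qA}}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dist}{dist}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\I{\mathcal{I}}
\def\G{\mathcal{G}}
\def\F{\mathcal{F}}
\def\SS{\mathcal{S}}
\def\cover{\mathcal{N}}
\def\eps{\varepsilon}

\title{On the quasi-Assouad dimension of self-similar sets with overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Assouad dimension of a self-similar set in the line jumps to one as soon as the weak separation property fails. It has been conjectured that the quasi-Assouad dimension never jumps, and always equals the Hausdorff dimension. We prove this, for arbitrary translations and with no separation assumption, whenever the contraction ratios are algebraic or are rational powers of one number. This includes every homogeneous system. For other ratios we need exponential separation, with exact overlaps allowed. The result comes from a dichotomy: for these systems, either the \emph{asymptotically weak separation condition} holds or the attractor has Hausdorff dimension one. We prove a version in $\R^d$, and show that in general the conjectured equality is false in every dimension $d\ge2$. There are self-similar sets in the plane with Hausdorff dimension arbitrarily close to $1$ and quasi-Assouad dimension $2$, and in $\R^3$ with arbitrarily small Hausdorff dimension and quasi-Assouad dimension $3$.\\

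\noindent\emph{AMS Classification 2020:} 28A80, 37C45 (primary); 94A17 (secondary).
\end{abstract}

\section{Introduction}

Overlaps can make a self-similar set much thicker in a few small balls than it is on average. The Assouad dimension records that this happens. This paper is about how severe the thickening can be.

For a bounded set $E\subset\R^d$ let $\cover_E(\rho)$ be the least number of balls of radius $\rho$ that cover $E$, and put
\[
\cover_E(r,\rho)=\max_{x\in E}\cover_{E\cap B_r(x)}(\rho).
\]
The \emph{Assouad dimension} $\dima E$ is the infimum of those $s$ for which there is a constant $K$ with
\begin{equation}\label{assouad}
\cover_E(r,\rho)\le K(r/\rho)^s
\end{equation}
whenever $0<\rho<r<1$. If \eqref{assouad} is required only for $\rho\le r^{1/\theta}$, where $\theta\in(0,1)$, we obtain a smaller number, which is non-decreasing in $\theta$. Its limit as $\theta\to1$ is the \emph{quasi-Assouad dimension} $\dimq E$ of L\"u and Xi \cite{LuXi}. We have
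\[
\dimh E\le\dimq E\le\dima E,
\]
and the \emph{Assouad spectrum} of Fraser and Yu \cite{FraserYu} lies between the first two of these numbers. So the equality $\dimq E=\dimh E$ determines the whole spectrum.

Let $\{S_i\}_{i\in\I}$ be an iterated function system (IFS) of contracting similarities of $\R^d$, with attractor $F$. Write $S_i(x)=A_ix+b_i$, and let $c_i\in(0,1)$ be the ratio of $S_i$. For a word $\alpha=(i_1,\dots,i_k)$ let $S_\alpha=S_{i_1}\circ\dots\circ S_{i_k}$, with linear part $A_\alpha$ and ratio $c_\alpha$. The empty word gives the identity, and $\overline\alpha$ denotes $\alpha$ without its last letter. The box and Hausdorff dimensions of $F$ always agree \cite{Falconer}.

Fraser, Henderson, Olson and Robinson \cite{FHOR} proved that a non-trivial self-similar set in $\R$ has $\dima F=\dimh F$ if the IFS has the weak separation property, and $\dima F=1$ otherwise. In $\R^d$, for $F$ not contained in a hyperplane, they showed that failure of the property gives $\dima F\ge1$. Garc\'ia \cite{Garcia} refined this to a formula involving the directions of overlap. These proofs produce pairs of scales at which $F$ is thick, but give no control of $r/\rho$ in terms of $r$.

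Fraser \cite[Question 17.5.3]{FraserBook} asked whether the thickening is always invisible to the quasi-Assouad dimension, that is, whether $\dimq F=\dimh F$. A positive answer has been widely expected; see \cite[Section 2.3]{FFK} and \cite{Fraser26}. Beyond the weak separation property, the main known case is that of exponentially separated systems in the line, such as algebraic systems without exact overlaps. This rests on Shmerkin's theorem on $L^q$ dimensions \cite{Shmerkin}; see \cite[Theorem 7.3.1]{FraserBook}. Falconer, Fraser and K\"aenm\"aki \cite{FFK} recently bounded the Assouad spectrum for almost every member of certain homogeneous families.

The corresponding problem for Hausdorff dimension is the exact overlaps conjecture. After work of Hochman \cite{Hochman}, Rapaport \cite{Rapaport} and others, it was proved this year by OpenAI \cite{OpenAI} and by Kittle and Kogler \cite{KK}. Their theorem describes typical points of a self-similar measure, and uses the independence of its digits. Fraser's question is about the worst ball, and the words that meet this ball have no such independence.

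Our substitute for the weak separation property is a condition of Feng \cite{Feng}. Let $\I_0$ consist of the empty word, let $\I_n=\{\alpha: c_\alpha\le2^{-n}<c_{\overline\alpha}\}$ for $n\ge1$, and put
\[
\SS_n=\{S_\alpha:\alpha\in\I_n\},\qquad
t_n=\max_{x\in\R^d}\#\{g\in\SS_n: g(F)\cap B_{2^{-n}}(x)\ne\emptyset\}.
\]
Words that give the same map are counted once.

\begin{definition}
The IFS satisfies the \emph{asymptotically weak separation condition} (AWSC) if $n^{-1}\log t_n\to0$.
\end{definition}

Barral and Feng \cite{BarralFeng} used Shmerkin's theorem to verify the AWSC for exponentially separated systems in the line with similarity dimension at most one. Our main result is the following.

\begin{theorem}\label{mainR}
Let $F\subset\R$ be the attractor of an IFS of similarities. Suppose that the ratios $c_i$ are all algebraic, or that $\log c_i/\log c_j\in\Q$ for all $i,j$, or that condition {\rm(E)} below holds. Then
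\[
\dimq F=\dimh F.
\]
Moreover, either the IFS satisfies the AWSC or $\dimh F=1$.
\end{theorem}

In the first two cases nothing is assumed about the translations, so cylinders may coincide or be super-exponentially close. For all these systems the jump to Assouad dimension one found in \cite{FHOR} is caused only by scales with $\log(r/\rho)=o(\log(1/r))$.

To state the result in $\R^d$, let $\Gamma$ be the group generated by the linear parts $A_i$.

\begin{definition}
The IFS is \emph{tame} if $\Gamma$ is virtually abelian and at least one of the following holds.
\begin{itemize}
\item[\rm(A)] The entries of the matrices $A_i$ are algebraic.
\item[\rm(C)] The group $\Gamma$ is virtually cyclic.
\item[\rm(E)] There is $\kappa\in(0,1)$ such that, for infinitely many $k$, any $\alpha,\beta\in\I^k$ with $A_\alpha=A_\beta$ satisfy $S_\alpha=S_\beta$ or $|S_\alpha(0)-S_\beta(0)|\ge\kappa^k$.
\end{itemize}
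\end{definition}

For $d\le2$ the group $\Gamma$ is always virtually abelian, and for $d=1$ these are the three hypotheses of Theorem \ref{mainR}. Condition (E) is exponential separation with exact overlaps allowed.

\begin{definition}
The set $F$ is \emph{thin along lines} if there are $\sigma\in(0,1)$ and $K$ such that, for every line $L$ and every $r\in(0,1)$, the set $\{x\in F:\dist(x,L)\le r\}$ can be covered by $Kr^{-\sigma}$ balls of radius $r$.
\end{definition}

Every self-similar set with $\dimh F<1$ is thin along lines, since its box dimension is less than one.

\begin{theorem}\label{mainRd}
Let $F\subset\R^d$ be the attractor of a tame IFS. If $F$ is thin along lines, and in particular if $\dimh F<1$, then the AWSC holds and $\dimq F=\dimh F$.
\end{theorem}

This contains Theorem \ref{mainR}, because $\dimh F=1$ forces $\dimq F=1$ in the line. Neither thinness nor the assumption that $\Gamma$ is virtually abelian can be removed. Indeed, Fraser's question has a negative answer in every dimension $d\ge2$.

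\begin{theorem}\label{counter}
Let $\eps>0$.
\begin{itemize}
\item[\rm(i)] There is a tame IFS in $\R^2$ with $\dimh F<1+\eps$ and $\dimq F=2$.
\item[\rm(ii)] There is an IFS in $\R^3$ with $\dimh F<\eps$ and $\dimq F=3$.
\end{itemize}
In both cases the maps have rational coefficients and equal ratios.
\end{theorem}

We do not settle the conjecture in the line in full. The case left open is that of systems which fail (E) and whose ratios are neither all algebraic nor all rational powers of one number.

The proof of Theorem \ref{mainRd} runs as follows. If the AWSC fails, we choose a random word that maximises an entropy version of an $L^q$ norm, and cut it into long blocks. Maximality makes the blocks nearly independent. It also forces each block to carry a lot of entropy below its own scale, while the position of the resulting point says almost nothing about this entropy. It follows that certain conditional laws of the point are almost invariant under small translations, which thinness forbids.

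Several ingredients have earlier sources. The use of near equality in a submultiplicative $L^q$ bound is due to Shmerkin \cite{Shmerkin}, and the multiscale entropy method to Hochman \cite{Hochman}. Fixing the linear parts of blocks is as in \cite{GSSY}. Detecting entropy by two-point laws follows Varj\'u \cite{Varju}. Playing such laws against the small size of an iterated sumset is the central idea of \cite[Lemma 3.2]{OpenAI} and \cite[Theorem 1.3]{KK}, and Lemma \ref{pairs} is a variant of it. We prove everything that we need from these sources.

Section \ref{true} deals with systems that satisfy the AWSC, and Section \ref{false} with systems that do not. Section \ref{examples} contains the proof of Theorem \ref{counter} and some remarks on the remaining case.

\section{Systems with Asymptotically Weak Separation}\label{true}

This half of the dichotomy is a standard covering argument.

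\begin{theorem}\label{thmtrue}
If an IFS in $\R^d$ satisfies the AWSC, then $\dimq F=\dimh F$.
\end{theorem}

\begin{proof}
Let $s=\dimh F$, and fix $\theta\in(0,1)$ and $\eps>0$. Given $r<1$ and $\rho\le r^{1/\theta}$, choose $n$ with $2^{-n-1}<r\le2^{-n}$. The set $F\cap B_r(x)$ is covered by at most $t_n$ sets $g(F)$ with $g\in\SS_n$. Since $F$ has box dimension $s$, each of these is covered by $\cover_F(2^n\rho)\le K(r/\rho)^{s+\eps}$ balls of radius $\rho$. Also
\[
t_n\le Kr^{-\eps}\le K(r/\rho)^{\eps\theta/(1-\theta)}.
\]
Here $K$ depends only on $\eps$ and the IFS. Let $\eps\to0$ and then $\theta\to1$.
\end{proof}

\section{Systems without Asymptotically Weak Separation}\label{false}

Together with Theorem \ref{thmtrue}, the next result gives Theorem \ref{mainRd}.

\begin{theorem}\label{thmfalse}
If a tame IFS does not satisfy the AWSC, then its attractor is not thin along lines.
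\end{theorem}

We first fix notation. Conjugating by a translation, we assume that $0\in F$. Logarithms are to base $2$. We write $[x]_\ell$ for the half-open dyadic cube of side $2^{-\ell}$ containing $x$, and call $\ell$ its \emph{level}. Random variables take finitely many values unless stated otherwise. Shannon entropy and mutual information are denoted by $H$ and $I$. Recall that $H([Z]_{\ell+u}\mid[Z]_\ell)$ is at most $du$ and is a concave function of the law of $Z$.

The letter $C$ and the notation $O(\cdot)$ refer to constants that may change from line to line. They depend only on the IFS, on the constants in the definition of thinness, and on a parameter $q$ which is fixed in Section \ref{extremal}.

Let $c_{\min}=\min_ic_i$ and
\[
\G_n=\{S_\beta: c_{\min}2^{-n}\le c_\beta\le2^{-n}/c_{\min}\}.
\]
The words $\beta$ occurring here have length at most $Cn$. Given $\alpha\in\I_N$ and $0\le\ell\le N$, we write $T_\ell$ for the map given by the prefix of $\alpha$ in $\I_\ell$. Its ratio lies in $(c_{\min}2^{-\ell},2^{-\ell}]$, and $T_\ell^{-1}T_{\ell'}\in\G_{\ell'-\ell}$ for $\ell<\ell'$.

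\subsection{Locating the entropy of a block}

The translation parts of maps in $\G_n$ may be extremely close together. We show that, if they carry much entropy below the scale $2^{-n}$, then a fixed proportion of it lies in a single range of $n$ consecutive levels. This is the only place where (A), (C) or (E) is used.

\begin{proposition}\label{window}
Suppose that the IFS is tame, and let $\eps>0$. There are $c>0$, an infinite set of integers $n$, and integers $a_n\ge1$ with the following property. Let $g_1,\dots,g_M$ be random elements of $\G_n$, each with a non-random linear part, and put $y_j=g_j(0)$. If
\[
\sum_{j=1}^MH(y_j\mid[y_j]_n)\ge\eps Mn,
\]
then for some integer $a$ with $1\le a\le a_n$,
\[
\sum_{j=1}^MH\big([y_j]_{(a+1)n}\mid[y_j]_{an}\big)\ge cMn.
\]
\end{proposition}

We need two lemmas. Let $\mathcal M_n$ be the set of vectors $A_\alpha b_i$ with $i\in\I$ and $\alpha$ of length at most $n$.

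\begin{lemma}\label{sumsets}
Assume {\rm(A)} or {\rm(C)}. For all $k,n\ge1$, the sums of at most $kn$ elements of $\mathcal M_n$, with repetition allowed, take at most $(k+1)^{Cn}$ values.
\end{lemma}

\begin{proof}
Under (C) the group $\Gamma$ has linear growth, so $\#\mathcal M_n\le Dn$ for some fixed integer $D$. The number of sums is then at most $\binom{kn+Dn}{Dn}\le(k+1)^{Cn}$.

Under (A) the entries of the $A_i$ lie in a real number field. Let $U\subset\R$ be the span over this field of the coordinates of the $b_i$. Then $U^d$ is a finite-dimensional vector space over $\Q$ which contains the $b_i$ and is invariant under the $A_i$. Fix a basis of it. There is an integer $D$ such that every element of $\mathcal M_n$ has coordinates in $D^{-n}\Z\cap[-D^n,D^n]$. So the number of sums is at most $(2knD^{2n}+1)^{C}\le(k+1)^{Cn}$.
\end{proof}

A pair $(Z,Z')$ is \emph{exchangeable} if it has the same law as $(Z',Z)$. In that case, given the unordered pair $\{Z,Z'\}$, the variable $Z$ is uniformly distributed on it. For a random vector $Z$ define
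\[
\pi_\ell(Z)=\max\P\big(2^{-\ell}\le|Z-Z'|<2^{1-\ell}\big),\qquad
\Pi_a(Z)=\sum_{\ell=(a-1)n}^{(a+2)n}\pi_\ell(Z),
\]
where the maximum is over exchangeable couplings of the law of $Z$ with itself.

\begin{lemma}\label{pairs}
Assume {\rm(A)} or {\rm(C)}, and let $n$ be large. If $Z$ takes values in $\{g(0):g\in\G_n\}$ and $0<\delta\le1/2$, then
\[
\#\{a\ge1:\Pi_a(Z)\ge\delta n\}\le C\log(1/\delta).
\]
\end{lemma}

\begin{proof}
Let $\chi=\log(1/c_1)$. Choose $s$ uniformly from the integers in $[0,4n/\chi]$, independently of $Z$, and put $Y=A_1^sZ$.

Suppose that $\Pi_a(Z)\ge\delta n$, and let $L$ be an integer in $J_a=((a+2)n,(a+3)n]$. For each $\ell$ in the sum defining $\Pi_a$, the integer $s(\ell)=\lfloor(L-\ell)/\chi\rfloor$ is a possible value of $s$. The map $A_1^{s(\ell)}$ takes distances in $[2^{-\ell},2^{1-\ell})$ to distances in $[2^{-L},2^{1-L}/c_1)$. Each value of $s$ arises from at most $\chi+1$ values of $\ell$. Given $s$, use the coupling that realises the largest of the corresponding numbers $\pi_\ell(Z)$, or the identity coupling if there is no such $\ell$. This produces an exchangeable pair $(Y,Y')$ with
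\begin{equation}\label{longpair}
\P\big(2^{-L}\le|Y-Y'|<2^{1-L}/c_1\big)\ge\delta/C_1,
\end{equation}
for a constant $C_1\ge1$.

Let $k=\lceil C_1/\delta\rceil$, and let $\Sigma$ be the sum of $k$ independent copies of $Y$. Its law does not depend on $a$ or $L$. For some $n'\le Cn$, every value of $Y$ is a sum of at most $n'$ elements of $\mathcal M_{n'}$. Lemma \ref{sumsets} therefore gives
\begin{equation}\label{sigmaupper}
H(\Sigma)\le Cn\log(k+1).
\end{equation}

For a fixed $L$ as above, realise $\Sigma$ as $Y_1+\dots+Y_k$, using independent copies $(Y_i,Y_i')$ of the pair in \eqref{longpair}. With probability at least $1/2$, one of these pairs has distance in $[2^{-L},2^{1-L}/c_1)$. Condition on all the unordered pairs, and on all the $Y_i$ except the one in the first such pair. Then $\Sigma$ is uniform on two points whose distance is in this interval.

Fix an integer $v$ with $2^v\ge4\sqrt d/c_1$, and let $t$ be an independent uniform point of $[0,1)^d$. After translation by $t$, the two points lie in different cubes of level $L+v$. With probability at least $1/2$ they lie in the same cube of level $L-v$. Since conditioning reduces entropy,
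\[
H\big([\Sigma+t]_{L+v}\mid[\Sigma+t]_{L-v},\,t\big)\ge1/4 .
\]
The intervals $J_a$ are disjoint, and each contains at least $n/(4v)$ multiples of $2v$. Summing over these values of $L$ and using the chain rule,
\[
H(\Sigma)\ge\frac{n}{16v}\,\#\{a\ge1:\Pi_a(Z)\ge\delta n\}.
\]
Comparison with \eqref{sigmaupper} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{window}]
Call an integer $a\ge1$ \emph{occupied} if there are $g,g'\in\G_n$ with the same linear part such that
\[
2^{-(a+1)n}\le|g(0)-g'(0)|\le\sqrt d\,2^{-an}.
\]
Let $r$ be the number of occupied integers, which is finite, and let $a_n\ge1$ be an upper bound for them. We begin by bounding $r$.

Assume (E), and take a large $k$ as in that condition. Let $n$ be the largest integer such that all words defining elements of $\G_n$ have length at most $k/2$, so that $k\le Cn$. Suppose that $g\ne g'$ in $\G_n$ have the same linear part $A$. Then $gg'$ and $g'g$ come from words of equal length at most $k$, and
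\[
gg'(0)-g'g(0)=(\mathrm{Id}-A)(g(0)-g'(0))\ne0.
\]
Appending the same letters to both words does not change this difference. Hence $|g(0)-g'(0)|\ge\kappa^k/2\ge2^{-Cn}$, and $r\le C$ for these infinitely many $n$.

Assume instead (A) or (C), and that $r\ge1$. For each occupied $a$ choose one pair $g(0),g'(0)$ as in the definition. Pick one of these $r$ pairs uniformly, and let $Z$ be a uniformly chosen member of it. Then $\Pi_a(Z)\ge1/r$ for every occupied $a$. Lemma \ref{pairs} gives $r\le C\log(rn)$, and so $r\le C\log n$ for all large $n$.

Now put
\[
e_a=\frac1{Mn}\sum_{j=1}^MH\big([y_j]_{(a+1)n}\mid[y_j]_{an}\big),
\]
so that $\sum_{a\ge1}e_a\ge\eps$. Suppose that $a,a+1,\dots,a'-1$ are all unoccupied. By induction, two values of $y_j$ in the same cube of level $an$ are less than $2^{-a'n}$ apart. Therefore $H([y_j]_{a'n}\mid[y_j]_{an})\le d\log3\le 2d$. The unoccupied integers form at most $r+1$ runs, so for large $n$
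\begin{equation}\label{occupied}
\sum_{a\text{ occupied}}e_a\ge\eps-\frac{2d(r+1)}n\ge\frac\eps2 .
\end{equation}
Under (E) we have $r\le C$, and the proposition follows.

Under (A) or (C) we claim that
\begin{equation}\label{tail}
\#\{a\ge1:e_a\ge\delta\}\le C\log(1/\delta)\qquad\text{for }\ \frac1{2\sqrt n}\le\delta\le\frac12 .
\end{equation}
Let the law of $Z$ be the average of the laws of the $y_j$, and let $u=\lceil4(1+2d)/\delta\rceil$, which is at most $n$. For a level $\ell$, let $Z'$ be a copy of $Z$ which lies in $[Z]_\ell$ and is conditionally independent of $Z$ given this cube. The pair $(Z,Z')$ is exchangeable. Distinguishing whether or not $|Z-Z'|<2^{-\ell-u}$, we obtain
\[
H([Z]_{\ell+u}\mid[Z]_\ell)=H([Z]_{\ell+u}\mid[Z]_\ell,Z')
\le1+2d+du\sum_{\ell'=\ell-d}^{\ell+u}\pi_{\ell'}(Z).
\]
Suppose that $e_a\ge\delta$, and sum this over $\ell=an+iu$ with $0\le i<\lceil n/u\rceil$. Each $\ell'$ occurs at most $d+2$ times, so by concavity
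\[
\delta n\le H([Z]_{(a+1)n}\mid[Z]_{an})\le\frac{2n}u(1+2d)+d(d+2)u\,\Pi_a(Z).
\]
The first term on the right is at most $\delta n/2$. Thus $\Pi_a(Z)\ge\delta^2n/C$, and Lemma \ref{pairs} gives \eqref{tail}.

Finally, let $i_0\ge1$, and suppose that $e_a<2^{-i_0}$ for every occupied $a$. Group the terms with $e_a\ge n^{-1/2}$ according to their dyadic size. By \eqref{tail},
\[
\sum_{a\text{ occupied}}e_a\le\frac{r}{\sqrt n}+C\sum_{i\ge i_0}(i+1)2^{-i}.
\]
If $i_0$ is large in terms of $\eps$, this contradicts \eqref{occupied} for all large $n$. So we may take $c=2^{-i_0}$.
\end{proof}

\subsection{Extremal random words}\label{extremal}

Suppose from now on that the AWSC fails. Then we can fix $q\ge2$ such that
\begin{equation}\label{qchoice}
q\limsup_{n\to\infty}n^{-1}\log t_n\ge d+2 .
\end{equation}
For a random element $g$ of $\G_n$ define
\[
\Psi_n(g)=qH(g)-(q-1)H([g(0)]_n)=H([g(0)]_n)+qH(g\mid[g(0)]_n).
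\]
Let $\Theta_n$ be the maximum of $\Psi_n(g)$ over random elements $g$ of $\SS_n$. Then $0\le\Theta_n\le Cn$.

By shortening or lengthening a word, each $g\in\G_n$ can be written as $g'h$ or $g'h^{-1}$, where $g'\in\SS_n$ and $h$ belongs to a fixed finite set of maps. Then $g'$ determines $g$ up to $C$ possibilities, and $|g(0)-g'(0)|\le C2^{-n}$. Consequently
\begin{equation}\label{compare}
\Psi_n(g)\le\Theta_n+C\qquad\text{for every random }g\in\G_n .
\end{equation}

The next lemma says that $\Psi$ is subadditive, and identifies two sources of loss. We write $h_{<j}$ for the tuple $(h_1,\dots,h_{j-1})$.

\begin{lemma}\label{split}
Let $\alpha$ be a random word in $\I_N$, and put $g=S_\alpha$ and $X=g(0)$. Given $0=\ell_0<\dots<\ell_K=N$, let $n_j=\ell_j-\ell_{j-1}$ and $h_j=T_{\ell_{j-1}}^{-1}T_{\ell_j}$. Then
\begin{equation}\label{split1}
\sum_{j=1}^K\Big(I(h_j;h_{<j})+I\big(h_{<j};[X]_{\ell_j}\mid[X]_{\ell_{j-1}}\big)\Big)
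\le\sum_{j=1}^K\Theta_{n_j}-\Psi_N(g)+CK
\end{equation}
and
\begin{equation}\label{split2}
H(g\mid[X]_N)\le\sum_{j=1}^KH\big(h_j\mid[h_j(0)]_{n_j}\big)+CK .
\end{equation}
\end{lemma}

\begin{proof}
Put $V_j=[h_j(0)]_{n_j}$ and $I_j=I(h_{<j};[X]_{\ell_j}\mid[X]_{\ell_{j-1}})$. We have $X\in T_{\ell_{j-1}}(F)$ and $|X-T_{\ell_{j-1}}(h_j(0))|\le C2^{-\ell_j}$. Hence, once $h_{<j}$ is given, there are at most $C$ possibilities for $[X]_{\ell_{j-1}}$, and each of $[X]_{\ell_j}$ and $V_j$ determines the other up to $C$ possibilities. It follows that
\[
H\big([X]_{\ell_j}\mid[X]_{\ell_{j-1}}\big)=I_j+H(V_j\mid h_{<j})+O(1).
\]
Sum this over $j$, and use $H(g)\le\sum_jH(h_j\mid h_{<j})$, to get
\[
\Psi_N(g)+(q-1)\sum_jI_j\le\sum_j\Big(qH(h_j\mid h_{<j})-(q-1)H(V_j\mid h_{<j})\Big)+CK .
\]
Since $V_j$ is a function of $h_j$, the $j$th term on the right equals
\[
\Psi_{n_j}(h_j)-qI(h_j;h_{<j})+(q-1)I(V_j;h_{<j})\le\Psi_{n_j}(h_j)-I(h_j;h_{<j}).
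\]
Now \eqref{split1} follows from \eqref{compare} and $q\ge2$.

For \eqref{split2}, note that $H(g\mid[X]_N)\le\sum_jH(h_j\mid h_{<j},[X]_N)$, and that $h_{<j}$ and $[X]_N$ together determine $V_j$ up to $C$ possibilities.
\end{proof}

Taking $K=2$ and a maximising $g$ gives $\Theta_{n+n'}\le\Theta_n+\Theta_{n'}+C$. By Fekete's lemma, $\Theta=\lim\Theta_n/n$ exists and $\Theta_N\ge\Theta N-C$ for all $N$. Some cube of level $n$ contains $g(0)$ for at least $t_n/C$ maps $g\in\SS_n$. The uniform law on these maps shows that $\Theta_n\ge q\log t_n-C$, so \eqref{qchoice} gives $\Theta\ge d+2$.

\begin{proposition}\label{word}
Suppose that $\Gamma$ is virtually abelian. There are sequences $\delta_n\to0$ and $\eta_m\to0$ with the following property. Let $m\ge1$, let $n$ be sufficiently large in terms of $m$, let $M\ge1$ and put $N=Mn$. Then there is a random word $\alpha\in\I_N$ for which $X=S_\alpha(0)$ and the blocks $g_j=T_{(j-1)n}^{-1}T_{jn}$, $1\le j\le M$, satisfy:
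\begin{itemize}
\item[\rm(a)] each $g_j$ has a non-random linear part;
\item[\rm(b)] $\sum_{j}\big(I(g_j;g_{<j})+I(g_{<j};[X]_{jn}\mid[X]_{(j-1)n})\big)\le\delta_nN$;
\item[\rm(c)] $\sum_{j}H(g_j(0)\mid[g_j(0)]_n)\ge N/q$;
\item[\rm(d)] $\sum_{\ell=m+1}^NI(T_{\ell-m};[X]_\ell\mid[X]_{\ell-m})\le\eta_mmN$.
\end{itemize}
\end{proposition}

\begin{proof}
Start with a random word such that $g=S_\alpha$ has $\Psi_N(g)=\Theta_N$, and let $\Lambda$ be the list of linear parts of its blocks. Since $\Gamma$ has polynomial growth, $H(\Lambda)\le CM\log n$. The average of $\Psi_N$ over the conditional laws of $g$ given $\Lambda$ is at least $\Psi_N(g)-qH(\Lambda)$. So, after conditioning on a suitable value of $\Lambda$, we have (a) and
\begin{equation}\label{nearmax}
\Psi_N(g)\ge\Theta N-CM\log n .
\end{equation}
Inequality \eqref{split1} with $\ell_j=jn$ gives (b), with $\delta_n=\Theta_n/n-\Theta+C(\log n)/n$.

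Since $H([X]_N)\le dN+C$ and $\Theta\ge d+2$, we get $qH(g\mid[X]_N)\ge2N-CM\log n$ from \eqref{nearmax}. By (a), the point $g_j(0)$ determines $g_j$. Thus \eqref{split2} gives (c) for large $n$.

For (d), fix $i\in\{1,\dots,m\}$, and apply \eqref{split1} with the levels $0,i,i+m,i+2m,\dots,N$, where the last step may be shorter than $m$. Note that $T_{\ell_{j-1}}$ is a function of $h_{<j}$. The terms in (d) with $\ell\equiv i\pmod m$ therefore add up to at most
\[
\frac Nm\Theta_m+Cm+C\frac Nm-\Theta N+CM\log n .
\]
For $n$ large in terms of $m$ this is at most $\eta_mN$, where $\eta_m=\Theta_m/m-\Theta+C/m$. Now sum over $i$.
\end{proof}

\subsection{Sparse sets and almost invariance}

Say that $E\subset\R^d$ is \emph{$(\ell,k,m)$-sparse} if, whenever $x,v\in\R^d$ and $2^{-\ell-k}\le|v|\le\sqrt d\,2^{-\ell}$, at most half of the points $x+jv$ with $1\le j\le2^m$ lie within distance $2^{-\ell}$ of $E$.

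We do not know at this stage that $F$ is sparse, since many copies of $F$ may crowd into one ball. The next lemma shows that a random point of $F$ nevertheless tends to lie in a sparse set, provided that its position says little about which copy it came from.

\begin{lemma}\label{sparse}
Suppose that $F$ is thin along lines with exponent $\sigma$, and put $\gamma=(1-\sigma)/2$. Let $k\ge1$, and let $m$ be sufficiently large in terms of $k$. If $\alpha\in\I_N$ is a random word, $X=S_\alpha(0)$ and $m<\ell\le N$, then there is an $(\ell,k,m)$-sparse set $E_\ell$ with
\[
\P(X\notin E_\ell)\le\frac1{\gamma m}\,I\big(T_{\ell-m};[X]_\ell\mid[X]_{\ell-m}\big).
\]
\end{lemma}

\begin{proof}
Write $T=T_{\ell-m}$. Let $D$ be a cube of level $\ell$, contained in a cube $Q$ of level $\ell-m$. Put
\[
p(D)=\P\big(T(F)\cap D\ne\emptyset\mid X\in Q\big)
\]
if $\P(X\in Q)>0$, and $p(D)=0$ otherwise. Let $E_\ell$ be the union of the cubes $D$ with $p(D)\ge2^{-\gamma m}$.

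Since $X\in T(F)$, the law of $T$ given $X\in D$ is carried by a set which has probability $p(D)$ under the law of $T$ given $X\in Q$. The relative entropy of the first law with respect to the second is thus at least $\log(1/p(D))$. Averaging over $D=[X]_\ell$ gives
\[
I\big(T;[X]_\ell\mid[X]_{\ell-m}\big)\ge\E\log\frac1{p([X]_\ell)}\ge\gamma m\,\P(X\notin E_\ell).
\]

It remains to check sparseness. Given $x$ and $v$, call a cube of level $\ell$ \emph{near} if it is within distance $2^{-\ell}$ of the line $x+\R v$. Every value of $T$ has ratio comparable to $2^{m-\ell}$, so by thinness $T(F)$ meets at most $C2^{\sigma m}$ near cubes. Hence, for each $Q$, the sum of $p(D)$ over the near cubes $D\subset Q$ is at most $C2^{\sigma m}$. It follows that at most $C2^{(\sigma+\gamma)m}=C2^{(1-\gamma)m}$ of these cubes belong to $E_\ell$.

The points $x+jv$, $1\le j\le2^m$, come within distance $2^{-\ell}$ of at most $C$ cubes $Q$, and at most $C2^k$ of them lie within distance $2^{-\ell}$ of any one cube $D$. So at most $C2^k2^{(1-\gamma)m}$ of them are within distance $2^{-\ell}$ of $E_\ell$. This is less than $2^{m-1}$ for large $m$.
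\end{proof}

Suppose now that $W$ is nearly independent of both $X$ and $X-W$. Then the law of $X$ is almost invariant under differences of typical values of $W$. If $X$ lies in a sparse set, these differences must be small.

\begin{lemma}\label{invariance}
Let $k,m\ge1$, $u=m+k+d+2$ and $\ell'\ge\ell+u$. Let $X$ and $W$ be random vectors, where $W$ takes values in a single cube of level $\ell$, and put $Y=X-W$ and
\[
\tau=I\big([W]_{\ell+u};[X]_{\ell'}\big)+I\big([W]_{\ell+u};[Y]_{\ell'}\big).
\]
If $E$ is $(\ell,k,m)$-sparse, then
\[
H([W]_{\ell+k})\le1+2d+dk\big(8\,\P(X\notin E)+2^{m+4}\sqrt\tau\big).
\]
\end{lemma}

\begin{proof}
The left side is at most $dk$, so we may assume that $\P(X\in E)\ge7/8$. For a value $Q$ of $[W]_{\ell+u}$, consider the total variation distance between the law of $[X]_{\ell'}$ and its conditional law given $W\in Q$. Let $t(Q)$ be the sum of this distance and the corresponding distance for $[Y]_{\ell'}$. By Pinsker's inequality, $\E\,t([W]_{\ell+u})\le\sqrt\tau$. Call $Q$ \emph{good} if $t(Q)\le2^{-m-4}$. Then $[W]_{\ell+u}$ fails to be good with probability at most $2^{m+4}\sqrt\tau$.

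Let $Q$ and $Q'$ be good, with centres $w$ and $w'$, and put $v=w'-w$. We claim that $|v|<2^{-\ell-k}$. Write $B^r=\{x:\dist(x,B)\le r\}$, and let $\rho=\sqrt d\,2^{-\ell-u}$, which bounds the diameter of every cube of level at least $\ell+u$. For any set $B$, the event $X\in B$ implies that $[X]_{\ell'}$ meets $B$, which in turn implies $X\in B^\rho$. The same holds for $Y$. Also, when $W\in Q$, the event $X\in B^\rho$ implies $Y\in(B-w)^{2\rho}$. Passing to the conditional law given $W\in Q$ and back again, we find that
\[
\P(X\in B)\le\P\big(Y\in(B-w)^{3\rho}\big)+t(Q).
\]
In the same way,
\[
\P(Y\in B)\le\P\big(X\in(B+w')^{3\rho}\big)+t(Q').
\]
Combining these gives $\P(X\in B)\le\P(X\in(B+v)^{6\rho})+2^{-m-3}$. We iterate this starting from $B=E$. Since $6\cdot2^m\rho\le2^{-\ell}$, we obtain
\[
\P\big(\dist(X-jv,E)\le2^{-\ell}\big)\ge3/4\qquad\text{for }1\le j\le2^m .
\]
So, for some value $x$ of $X$, at least three quarters of the points $x-jv$ lie within distance $2^{-\ell}$ of $E$. As $|v|\le\sqrt d\,2^{-\ell}$ and $E$ is sparse, the claim follows.

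The good cubes are therefore contained in at most $3^d$ cubes of level $\ell+k$. Conditioning on whether $[W]_{\ell+u}$ is good gives
\[
H([W]_{\ell+k})\le1+d\log3+dk\,2^{m+4}\sqrt\tau ,
\]
which proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thmfalse}}

Suppose, for a contradiction, that $F$ is thin along lines. We choose parameters in the following order. Let $c$ be given by Proposition \ref{window} with $\eps=1/q$. Choose an integer $k\ge4(1+2d)/c$. Choose $m$ so large that Lemma \ref{sparse} applies and $8d\eta_m/\gamma\le c/4$, and put $u=m+k+d+2$. Finally, let $n$ be a large integer from the infinite set in Proposition \ref{window}, and put $M=na_n$ and $N=Mn$. Below, $o(1)$ denotes a quantity that tends to zero as $n\to\infty$ with $k$ and $m$ fixed.

Take the random word given by Proposition \ref{word}. By (a), the linear part $B_j$ of $T_{(j-1)n}$ is non-random. Its ratio is comparable to $2^{-(j-1)n}$, and
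\[
X=Z_1+\dots+Z_M,\qquad\text{where } Z_j=B_jg_j(0).
\]
Each of $Z_j$ and $g_j$ determines the other.

By (c) and Proposition \ref{window}, there is an $a$ with $1\le a\le a_n$ such that the points $g_j(0)$ have total entropy at least $cN$ between the levels $an$ and $(a+1)n$. For $a<i\le M$ put
\[
W_i=Z_{i-a},\qquad Y_i=X-W_i .
\]
Applying $B_j$ changes each of these entropies by $O(1)$, with the levels shifted by $(j-1)n$. Discarding the last $a$ blocks costs at most $adn\le dM$. Hence
\begin{equation}\label{hidden}
\sum_{i=a+1}^MH\big([W_i]_{in}\mid[W_i]_{(i-1)n}\big)\ge(c-o(1))N .
\end{equation}

A block may well be determined by all the other blocks together, so we cannot condition on them. Instead we reveal all the blocks simultaneously, scale by scale. For $0\le i\le M$, let $U_{j,i}=[Z_j]_{in}$ if $j\le i$, and let $U_{j,i}$ be constant if $j>i$. Put $\F_i=(U_{1,i},\dots,U_{M,i})$, and let $\F_i^j$ be this tuple with its $j$th entry omitted. Note that $\F_{i-1}$ is a function of $\F_i$, and also a function of $g_{<i}$.

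\begin{lemma}\label{independent}
There are $\Delta_1,\dots,\Delta_M\ge0$ with $\sum_i\Delta_i\le\delta_nN$ such that, for all $i$ and $j$,
\[
H(U_{j,i}\mid\F_{i-1})\ge H(U_{j,i}\mid U_{j,i-1})-\Delta_i
\quad\text{and}\quad
I(U_{j,i};\F_i^j\mid\F_{i-1})\le\Delta_i .
\]
\end{lemma}

\begin{proof}
Put $\Delta_i=\sum_jH(U_{j,i}\mid U_{j,i-1})-H(\F_i\mid\F_{i-1})$. We have
\[
H(\F_i\mid\F_{i-1})=H(U_{j,i}\mid\F_{i-1})+H(\F_i^j\mid\F_{i-1})-I(U_{j,i};\F_i^j\mid\F_{i-1}),
\]
and $H(\F_i^j\mid\F_{i-1})\le\sum_{j'\ne j}H(U_{j',i}\mid U_{j',i-1})$. Therefore
\[
\Delta_i\ge\Big(H(U_{j,i}\mid U_{j,i-1})-H(U_{j,i}\mid\F_{i-1})\Big)+I(U_{j,i};\F_i^j\mid\F_{i-1}).
\]
Both terms on the right are non-negative, which gives the two inequalities. By telescoping, and because $H(Z_1,\dots,Z_M\mid\F_M)\le\sum_jH(Z_j\mid U_{j,M})$,
\[
\sum_i\Delta_i=\sum_jH(U_{j,M})-H(\F_M)\le\sum_jH(Z_j)-H(Z_1,\dots,Z_M).
\]
The right side equals $\sum_jI(g_j;g_{<j})$, which is at most $\delta_nN$ by (b).
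\end{proof}

Knowing each of many summands to a given accuracy need not locate their sum to that accuracy. Here it nearly does, because on average few of the summands are still uncertain near a given scale.

\begin{lemma}\label{rounding}
There are $R_1,\dots,R_M\ge0$ with $\sum_iR_i\le CM\log n$ such that, for all $j\le i\le M$,
\[
H([X]_{in}\mid\F_i)\le R_i\quad\text{and}\quad H([X-Z_j]_{in}\mid\F_i^j)\le R_i .
\]
\end{lemma}

\begin{proof}
Fix $j$. For every $i\ge j$ and every cube of level $in$ that contains a value of $Z_j$, select one of its subcubes of level $(i+1)n$ that is most likely to contain $Z_j$. Following these selections from the cube $[Z_j]_{in}$ leads to a unique value of $Z_j$, which we call $Z_{j,i}$. It is a function of $[Z_j]_{in}$, and it equals $Z_j$ for all large $i$. Moreover $|Z_{j,i+1}-Z_{j,i}|\le\sqrt d\,2^{-in}$.

A law whose largest atom has mass $p$ has entropy at least $\log(1/p)\ge1-p$. Hence
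\[
\P(Z_{j,i+1}\ne Z_{j,i})\le H\big([Z_j]_{(i+1)n}\mid[Z_j]_{in}\big).
\]
Put $\xi_i=2^{in}\sum_{j\le i}|Z_j-Z_{j,i}|$. By telescoping,
\begin{align*}
\sum_{i=1}^M\E\,\xi_i
&\le\sqrt d\sum_{j=1}^M\sum_{i\ge j}\sum_{i'\ge i}2^{-(i'-i)n}H\big([Z_j]_{(i'+1)n}\mid[Z_j]_{i'n}\big)\\
&\le2\sqrt d\sum_{j=1}^MH(Z_j)\le CMn .
\end{align*}

Since $\sum_{j>i}|Z_j|\le C2^{-in}$, the point $X$ is within distance $(\xi_i+C)2^{-in}$ of $\sum_{j\le i}Z_{j,i}$, which is a function of $\F_i$. Omitting the $j$th term gives a function of $\F_i^j$ within the same distance of $X-Z_j$. A random vector $\zeta\in\Z^d$ satisfies $H(\zeta)\le C\log(2+\E|\zeta|)$. Applying this to the difference between the indices of the relevant cubes, we may take $R_i=C\log(2+\E\,\xi_i)$. The bound on $\sum_iR_i$ follows from Jensen's inequality.
\end{proof}

We now return to the proof of the theorem. Let $a<i\le M$. Since $W_i$ and $\F_{i-1}$ are functions of $g_{<i}$,
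\begin{align*}
I\big([W_i]_{in};[X]_{in}\mid\F_{i-1}\big)
&\le H([X]_{in}\mid\F_{i-1})-H([X]_{in}\mid g_{<i})\\
&\le R_{i-1}+I\big(g_{<i};[X]_{in}\mid[X]_{(i-1)n}\big).
\end{align*}
Taking $j=i-a$ in Lemmas \ref{independent} and \ref{rounding}, we also have
\[
I\big([W_i]_{in};[Y_i]_{in}\mid\F_{i-1}\big)
\le I\big(U_{j,i};\F_i^j\mid\F_{i-1}\big)+H\big([Y_i]_{in}\mid\F_i^j\big)\le\Delta_i+R_i .
\]
Together with (b), these estimates give
\begin{equation}\label{smallinfo}
\sum_{i=a+1}^M\Big(I\big([W_i]_{in};[X]_{in}\mid\F_{i-1}\big)+I\big([W_i]_{in};[Y_i]_{in}\mid\F_{i-1}\big)\Big)=o(1)N .
\end{equation}
On the other hand, \eqref{hidden} and Lemma \ref{independent} give
\begin{equation}\label{bigentropy}
\sum_{i=a+1}^MH\big([W_i]_{in}\mid\F_{i-1}\big)\ge(c-o(1))N .
\end{equation}

Let $\mathcal L$ be the set of levels $\ell$ such that $(i-1)n\le\ell\le in-u$ for some $i$ with $a<i\le M$. This $i$ is unique, $\#\mathcal L\le N$, and $m<\ell\le N$ on $\mathcal L$. For $\ell\in\mathcal L$ put $G_\ell=(\F_{i-1},[W_i]_\ell)$ and
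\begin{align*}
H_\ell&=H\big([W_i]_{\ell+k}\mid G_\ell\big),\\
\tau_\ell&=I\big([W_i]_{\ell+u};[X]_{in}\mid G_\ell\big)+I\big([W_i]_{\ell+u};[Y_i]_{in}\mid G_\ell\big).
\end{align*}
Expand these quantities by the chain rule into steps of one level in $W_i$, noting that $\F_{i-1}$ determines $[W_i]_{(i-1)n}$. Each step occurs in at most $u$ of the $\tau_\ell$, so \eqref{smallinfo} gives $\sum_{\mathcal L}\tau_\ell=o(1)N$. For each $i$, all but at most $k+u$ of the $n$ steps occur in exactly $k$ of the $H_\ell$, and each step contributes at most $d$. So \eqref{bigentropy} gives
\begin{equation}\label{lower}
\sum_{\ell\in\mathcal L}H_\ell\ge k(c-o(1))N .
\end{equation}

Let $E_\ell$ be the sparse sets of Lemma \ref{sparse}. By (d), $\sum_{\mathcal L}\P(X\notin E_\ell)\le\eta_mN/\gamma$. Apply Lemma \ref{invariance}, with $W=W_i$ and $\ell'=in$, conditionally on each value of $G_\ell$. Averaging and using the concavity of the square root,
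\[
H_\ell\le1+2d+dk\big(8\,\P(X\notin E_\ell)+2^{m+4}\sqrt{\tau_\ell}\big).
\]
By the Cauchy--Schwarz inequality, $\sum_{\mathcal L}\sqrt{\tau_\ell}=o(1)N$. Our choices of $k$ and $m$ now give
\[
\sum_{\ell\in\mathcal L}H_\ell\le k\Big(\frac{1+2d}k+\frac{8d\eta_m}\gamma+o(1)\Big)N\le k\Big(\frac c2+o(1)\Big)N .
\]
For large $n$ this contradicts \eqref{lower}, and Theorem \ref{thmfalse} is proved. \qed

\section{Examples}\label{examples}

Theorem \ref{mainR} applies to the maps $\lambda x$, $\lambda x+t$, $\lambda x+1$ for every $\lambda\in(0,1)$ and every $t\in\R$. If $\lambda<1/3$ and the weak separation property fails, then together with \cite{FHOR} it gives
\[
\dimh F=\dimq F<1=\dima F .
\]
This family includes the systems of B\'ar\'any and K\"aenm\"aki \cite{BK}, which have no exact overlaps and are not exponentially separated.

We now prove the two parts of Theorem \ref{counter}. In each example the AWSC fails on a small part of the attractor, and the resulting pile of cylinders fills a ball.

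\subsection{Full quasi-Assouad dimension in the plane}

Let $p\ge3$ be odd, let $\lambda=2/p$, and let $O$ be the rotation by $\pi/2$. Consider the maps
\[
S_j(x)=\lambda x+(j,0)\quad(0\le j<p),\qquad S_p(x)=\lambda Ox+(0,1).
\]
This system is tame, and $\dimh F\le\log(p+1)/\log(p/2)$, which tends to $1$ as $p\to\infty$.

The first $p$ maps have attractor $[0,b]\times\{0\}$, where $b=(p-1)/(1-\lambda)$. Applying $S_p$ and using $\lambda b>1$, we see that $F$ contains $\{0\}\times[1,2]$. Consider the sums
\[
y=\sum_{i=0}^{n-1}j_i\lambda^i,\qquad 0\le j_i<p .
\]
They lie in $[0,b]\cap p^{1-n}\Z$. There are $p^n$ distinct sums, because reducing $p^{n-1}y$ modulo $p$ determines $j_{n-1}$, and one can then continue by induction. Put $r=\lambda^n$ and $\rho=p^{-n}=2^{-n}r$. Some interval of length $r$ contains at least $2^n/(b+1)$ of the sums, and for each of them $F$ contains the segment $\{y\}\times[r,2r]$.

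Hence $F$ contains a $\rho$-separated set of diameter less than $2r$ with at least $4^n/(b+1)$ points. This gives $\cover_F(2r,\rho)\ge c_0(r/\rho)^2$, where $c_0>0$ does not depend on $n$. Since $\rho=r^{1/\theta}$ with $\theta=\log(p/2)/\log p<1$, we conclude that $\dimq F=2$. This proves Theorem \ref{counter}(i), and shows that the threshold $\dimh F<1$ in Theorem \ref{mainRd} cannot be raised.

\subsection{Small Hausdorff dimension in $\R^3$}

Let $O_1,\dots,O_6$ be the rotations by $\pm\arccos(-3/5)$ about the three coordinate axes. These matrices have rational entries. Lubotzky, Phillips and Sarnak \cite{LPS} proved that the operator $\mathcal Tf=\frac16\sum_jf\circ O_j$ has norm $\sqrt5/3$ on the functions of mean zero in $L^2(S^2)$.

Let $\beta=(\sqrt5/3)^{1/2}<1$, and let $\mathcal O_k$ be the set of products of $k$ of the $O_j$. A spherical cap of Euclidean radius $\rho\le2$ has normalised area $\rho^2/4$. So if $U$ and $V$ are caps of radius $\rho>2\beta^k$, then $\langle\mathcal T^k1_U,1_V\rangle>0$. It follows that $\mathcal O_kv$ is $5\beta^k$-dense in $S^2$ for every unit vector $v$.

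Take a small rational $\lambda>0$, let $e=(1,0,0)$, and consider the seven maps
\[
x\mapsto\lambda O_jx\quad(1\le j\le6),\qquad x\mapsto\lambda x+e .
\]
Then $\dimh F\le\log7/\log(1/\lambda)$, which can be made as small as we wish.

The attractor contains $0$, and hence $e$. It therefore contains $\lambda^k\mathcal O_ke$, and so also the set $E_k=e+\lambda^{k+1}\mathcal O_ke$. The norms of the points of $E_k$ are $5\beta^k\lambda^{k+1}$-dense in $[1-\lambda^{k+1},1+\lambda^{k+1}]$. Fix an integer $K$ with $\beta^{K-1}\le\lambda^2$ and put $n=Kk$, so that $\beta^n\le\beta^k\lambda^{k+1}$. Then $\mathcal O_nE_k$ is $15\beta^k\lambda^{k+1}$-dense in the shell
\[
\big\{x:\big||x|-1\big|\le\lambda^{k+1}\big\},
\]
and this shell contains a ball of radius $\lambda^{k+1}$.

Put $r=\lambda^{n+k+1}$ and $\rho=\beta^kr$. Since $F$ contains $\lambda^n\mathcal O_nE_k$, every point of some ball of radius $r$ is within distance $15\rho$ of $F$. Thus $\cover_F(3r,\rho)\ge c_0(r/\rho)^3$ for all large $k$, with $c_0>0$ independent of $k$. There is a fixed $\theta<1$ such that $\rho\le r^{1/\theta}$ for all $k$, and so $\dimq F=3$. This proves Theorem \ref{counter}(ii).

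For small $\lambda$ this attractor is thin along lines, and the system satisfies (A) and (E). The only hypothesis of Theorem \ref{mainRd} that fails is that $\Gamma$ be virtually abelian.

\subsection{Future work}

We expect Theorem \ref{mainR} to hold for all contraction ratios, and our argument reduces this to proving Proposition \ref{window} for every IFS in the line. The obstacle is Lemma \ref{sumsets}. With two algebraically independent ratios the set $\mathcal M_n$ typically spans a lattice of rank at least of order $n^2$, and the lemma fails. The entropy of a block might then be spread thinly over many ranges of scales, with the contributions of different blocks falling on the same few levels. We have not been able to rule this out. In higher dimensions, it would be interesting to find the value of $\dimq F$ for sets that are not thin along lines, in the spirit of Garc\'ia's formula for $\dima F$.

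\end{document}
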